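# A short proof of the Ando–Kang–Liu theorem on plasmon resonance at finite frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Kang and Liu proved that a small plasmonic inclusion excited by a dipole resonates at the eigenvalues of the Neumann–Poincaré operator, with a field of size $\delta^{-1}$, where $\delta$ is the loss parameter. We give a short proof that treats two and three dimensions together. It uses one equation for the interior field, one pointwise kernel bound and the divergence theorem. It needs no symmetrization, no inversion of a single layer potential and no eigenfunction expansion. It also applies to Lipschitz domains and allows larger inclusions in three dimensions.

## 1. Statement

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with outer normal $\nu$. Fix $\epsilon_c<0$, $a\in\mathbb R^d$ and $z\notin\overline\Omega$. For $0<\delta\le1$ and $0<\omega\le\frac12$, consider

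$$
\operatorname{div}(\epsilon\nabla u)+\omega^2u=a\cdot\nabla\delta_z\quad\text{in }\mathbb R^d,
\qquad
\epsilon=\begin{cases}\epsilon_c+i\delta&\text{in }\Omega,\\ 1&\text{outside }\Omega,\end{cases}
\tag{1}
$$

where $\delta_z$ is the Dirac mass at $z$. A solution is a distribution that is locally $H^1$ away from $z$ and is outgoing, meaning that $\partial_ru-i\omega u=O(r^{-(d+1)/2})$ as $r=|x|\to\infty$.

This is the rescaled problem of [AKL] for an inclusion $s\Omega$, with $s$ small and $\omega=s\omega_0$ for a fixed $\omega_0>0$. We have normalized the background constant $\epsilon_m$ to $1$ by dividing the equation by it.

Let $G_\omega$ be the outgoing fundamental solution of $\Delta+\omega^2$, and let $G_0$ be the fundamental solution of $\Delta$:

$$
\begin{aligned}
d=2:&\qquad G_\omega=-\tfrac i4H_0^{(1)}(\omega r), &G_0&=\tfrac1{2\pi}\ln r,\\
d=3:&\qquad G_\omega=-\frac{e^{i\omega r}}{4\pi r}, &G_0&=-\frac1{4\pi r}.
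\end{aligned}
$$

The single layer potential and the Neumann–Poincaré operator act on $H^{-1/2}(\partial\Omega)$ by

$$
S\varphi=G_0*(\varphi\,d\sigma),\qquad
K^*\varphi(x)=\mathrm{p.v.}\!\int_{\partial\Omega}\partial_{\nu_x}G_0(x-y)\,\varphi(y)\,d\sigma(y).
$$

Put

$$
\lambda=\frac{\epsilon_c+1}{2(\epsilon_c-1)},\qquad
\eta=\begin{cases}\omega^2|\ln\omega|,&d=2,\\ \omega^2,&d=3.\end{cases}
$$

Constants, including those implicit in $\lesssim$, $\gtrsim$ and $\approx$, never depend on $\omega$ or $\delta$.

**Theorem A** ([AKL, Theorems 4.3 and 4.5]). *Let $\partial\Omega$ be $C^{1,\alpha}$. Suppose that $s/\delta$ (if $d=3$) or $s^2|\ln s|/\delta$ (if $d=2$) is sufficiently small.*

*(i) If $\lambda$ is not an eigenvalue of $K^*$ and $\epsilon_c\ne-1$, then $\|\nabla u\|_{L^2(\Omega)}\lesssim1$.*

*(ii) If $K^*\varphi=\lambda\varphi$ and $a\cdot\nabla S\varphi(z)\ne0$, then $\|\nabla u\|_{L^2(\Omega)}\approx\delta^{-1}$ as $\delta\to0$.*

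In [AKL] the condition $\epsilon_c\ne-1$ is stated in Corollary 4.2, on which the proofs rest, but it is not repeated in the theorems. Section 4 shows that (i) is false without it, in both dimensions. We do not need it for (ii).

We prove the following stronger statement.

**Theorem B.** *Let $\Omega$ be a bounded Lipschitz domain. There is $c>0$ such that the following hold.*

*(a) If $\eta\le c\delta$, then (1) has a unique solution, and $\|\nabla u\|_{L^2(\Omega)}\lesssim\delta^{-1}$.*

*(b) If $\lambda\notin\operatorname{spec}K^*$ and $\eta\le c$, then (1) has a unique solution, and $\|\nabla u\|_{L^2(\Omega)}\lesssim1$.*

*(c) If $K^*\varphi=\lambda\varphi$ for some $\varphi$ with $a\cdot\nabla S\varphi(z)\ne0$, and $\eta\le c$, then every solution satisfies $\|\nabla u\|_{L^2(\Omega)}\gtrsim(\delta+\eta)^{-1}$.*

**Theorem B implies Theorem A.** The smallness hypothesis of Theorem A gives $\eta\le c\delta\le c$, so (a) and (c) give (ii). For a $C^{1,\alpha}$ boundary it is classical that $K^*$ is compact. If $\epsilon_c\ne-1$ then $\lambda\neq0$, so $\lambda$ lies in the spectrum only if it is an eigenvalue. Hence (b) gives (i).

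## 2. Earlier work and what is new

**Boundary integral methods.** The static case $\omega=0$ is treated by Ando and Kang [AK]. The proof in [AKL] uses a $2\times2$ system of boundary integral equations with two wave numbers. It symmetrizes $K^*$ and inverts the static system in an eigenbasis. It then estimates the remainders by trace, duality and interpolation arguments, and converts bounds on densities into bounds on $\nabla u$. The plane needs a separate argument, because there $S$ may fail to be invertible and $G_\omega$ diverges as $\omega\to0$.

Ammari, Millien, Ruiz and Zhang [AMRZ] reduce the system to one equation by inverting a Helmholtz single layer potential, and then apply eigenvalue perturbation theory. They show that simple eigenvalues move by $O(\omega^2)$ in three dimensions, so that scale is already in their work.

**Volume integral methods.** Our starting point is the classical Lippmann–Schwinger equation. Its static part, the magnetization operator, was analysed by Friedman and Pasciak [FP] through a decomposition of $L^2$ into three invariant subspaces. The link between volume operators and the Neumann–Poincaré spectrum, and its use in plasmonics, are also known; see Costabel [C] and Ammari and Millien [AM]. Mukherjee and Sini [MS] use the three subspaces and an eigenbasis to compute the resonant energy of a planar $C^2$ inclusion under a plane wave, for a loss of order $s^h$ with $h<1$.

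**What is new.** The contribution is a complete proof of Theorem A that needs neither the boundary system nor the decomposition and diagonalization of the volume operator.

- The frequency is handled by the single bound $|D^2(G_\omega-G_0)|\lesssim\eta/r$, which comes from integrating a radial equation once. The constant term of $G_\omega-G_0$ never appears. In [AKL] that term causes both the logarithmic complications in the plane and the restriction $s\ll\delta$ in space.
- Resonance and non-resonance both follow from the divergence theorem, in the form (7) below. Read inside $\Omega$, this identity gives the resonant mode. Read at $z$, it gives the coupling of that mode to the dipole. Its normal trace gives the non-resonant bound.

The proof also gives more than Theorem A. In three dimensions $s\ll\delta$ is relaxed to $s^2\ll\delta$. Part (b) needs no relation between $s$ and $\delta$. The boundary need only be Lipschitz, and the eigenvalue in (c) need not be isolated or of finite multiplicity. In particular, the resonance of the disc at $\epsilon_c=-1$ is covered.

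## 3. Proof of Theorem B

Let $H=L^2(\Omega;\mathbb C^d)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, linear in the first argument. Fields in $H$ are extended by zero outside $\Omega$. The proof uses only the following textbook facts; see [McL] and [GR, Ch. I].

**(F1)** For $\omega>0$ and a compactly supported distribution $g$, the unique outgoing solution of $(\Delta+\omega^2)u=g$ is $G_\omega*g$. If also $g\in L^2$, then $G_\omega*g\in H^2_{\rm loc}$ for every $\omega\ge0$.

**(F2)** The map $V\mapsto\nabla\operatorname{div}G_0*V$ is the Fourier multiplier with symbol $\xi\xi^{\mathsf T}/|\xi|^2$.

**(F3)** (Divergence theorem.) If $V\in H$ is divergence free in $\Omega$, it has a normal trace with $\|\nu\cdot V\|_{H^{-1/2}}\lesssim\|V\|$. Its extension by zero has divergence $-(\nu\cdot V)\,d\sigma$.

**(F4)** (Jump relation.) The map $S:H^{-1/2}(\partial\Omega)\to H^1_{\rm loc}(\mathbb R^d)$ is continuous, and $\partial_\nu S\varphi|_\pm=(K^*\pm\frac12)\varphi$. Here $+$ and $-$ denote the exterior and interior traces.

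### Step 1. One equation for the field

Put

$$
\mu=\frac1{1-\epsilon_c-i\delta},\qquad \mu_0=\frac1{1-\epsilon_c}=\frac12-\lambda\in(0,1).
$$

Then $|\mu|\approx1$, $\operatorname{Im}\mu\approx\delta$ and $|\mu-\mu_0|\le\delta$. For $\omega\ge0$ define a bounded operator $T_\omega$ on $H$ and a field $f_\omega\in H$ by

$$
T_\omega V=(\nabla\operatorname{div}G_\omega*V)|_\Omega,\qquad f_\omega(x)=D^2G_\omega(x-z)\,a .
$$

The operator $T:=T_0$ is self-adjoint, because the symbol in (F2) is a real symmetric matrix.

Let $E=\nabla u|_\Omega\in H$. Equation (1) reads $(\Delta+\omega^2)u=a\cdot\nabla\delta_z+\mu^{-1}\operatorname{div}E$. By (F1), it is equivalent to

$$
u=a\cdot\nabla G_\omega(\cdot-z)+\mu^{-1}\operatorname{div}G_\omega*E. \tag{2}
$$

Taking the gradient in $\Omega$ gives

$$
(\mu-T_\omega)E=\mu f_\omega. \tag{3}
$$

Conversely, if $E\in H$ solves (3), then the function $u$ defined by (2) has $\nabla u|_\Omega=E$, and so solves (1). Thus (1) and (3) are equivalent, and we must estimate $\|E\|$.

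### Step 2. The frequency is a perturbation of size $\eta$

We claim that

$$
\|T_\omega-T\|+\|f_\omega-f_0\|\lesssim\eta. \tag{4}
$$

Let $0<r\le R:=\operatorname{diam}(\Omega\cup\{z\})$. Then $\omega^2|G_\omega(r)|\lesssim\eta/r$. This is immediate for $d=3$. For $d=2$ it follows from $|H_0^{(1)}(\omega r)|\lesssim1+|\ln(\omega r)|\lesssim|\ln\omega|/r$.

The radial function $h=G_\omega-G_0$ satisfies

$$
(r^{d-1}h')'=-\omega^2r^{d-1}G_\omega .
$$

Moreover $r^{d-1}h'\to0$ as $r\to0$, since both fundamental solutions have unit flux at the origin. Integrating gives $|h'|\lesssim\eta$, and the equation then gives $|h''|\lesssim\eta/r$. Hence

$$
|D^2h|\lesssim|h''|+|h'|/r\lesssim\eta/r. \tag{5}
$$

Since $\nabla h$ is bounded, the distributional Hessian of $h$ has no additional term at the origin. So $T_\omega-T$ is convolution with $D^2h$. As $1/r$ is integrable on the ball of radius $R$, Young's inequality gives $\|T_\omega-T\|\lesssim\eta$. The bound on $f_\omega-f_0$ follows from (5) and $\operatorname{dist}(z,\Omega)>0$. This proves (4).

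### Step 3. Proof of (a)

Let $\rho=\operatorname{dist}(\mu,\operatorname{spec}T)$. Since $T$ is self-adjoint, $\rho\ge\operatorname{Im}\mu\gtrsim\delta$ and $\|(\mu-T)^{-1}\|=1/\rho$.

If $\eta/\rho$ is sufficiently small, then (4) and the Neumann series show that $\mu-T_\omega$ has an inverse of norm at most $2/\rho$. In that case (3) has a unique solution, and

$$
\|E\|\lesssim1/\rho. \tag{6}
$$

Since $\rho\gtrsim\delta$, this proves (a).

### Step 4. Proof of (c)

If $V\in H$ is divergence free in $\Omega$, then convolving (F3) with $G_0$ gives

$$
\operatorname{div}G_0*V=-S(\nu\cdot V)\quad\text{in all of }\mathbb R^d. \tag{7}
$$

We may take $\varphi$ real, since its real or imaginary part satisfies the same hypotheses. The field $e=\nabla S\varphi|_\Omega$ is divergence free, and $\nu\cdot e=(\lambda-\frac12)\varphi=-\mu_0\varphi$ by (F4). So (7) becomes

$$
\operatorname{div}G_0*e=\mu_0S\varphi .
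$$

Take the gradient of this identity in $\Omega$, and its derivative in the direction $a$ at $z$. Since $D^2G_0$ is even and symmetric, we obtain

$$
Te=\mu_0e,\qquad \langle f_0,e\rangle=\mu_0\,a\cdot\nabla S\varphi(z)\ne0 .
$$

Now pair (3) with $e$ and use the self-adjointness of $T$:

$$
\mu\langle f_\omega,e\rangle=(\mu-\mu_0)\langle E,e\rangle-\langle(T_\omega-T)E,e\rangle .
$$

By (4), the left side has modulus $\gtrsim1$ when $\eta$ is small, and the right side has modulus $\lesssim(\delta+\eta)\|E\|$. This proves (c).

### Step 5. Proof of (b)

It suffices to show that $\mu_0\notin\operatorname{spec}T$. Then $\rho$ is a positive continuous function of $\delta\in[0,1]$, so $\rho\gtrsim1$, and (6) gives (b).

Let $W\in H$ and $g=(\mu_0-T)W$. Because $T$ is self-adjoint, we need only prove that $\|W\|\lesssim\|g\|$.

Since $G_0$ is a fundamental solution, $\operatorname{div}TW=\operatorname{div}W$ in $\Omega$. Thus $1-T$ maps $H$ into divergence-free fields. Put $V=(1-T)W$ and $\psi=\nu\cdot V$. By (7), $TV=-\nabla S\psi$, so

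$$
\mu_0V+\nabla S\psi=(\mu_0-T)V=(1-T)g\quad\text{in }\Omega. \tag{8}
$$

Take normal traces. By (F4) and $\mu_0-\frac12=-\lambda$,

$$
(K^*-\lambda)\psi=\nu\cdot(1-T)g .
$$

As $K^*-\lambda$ is invertible, (F3) gives $\|\psi\|_{H^{-1/2}}\lesssim\|g\|$. Then (8) gives $\|V\|\lesssim\|g\|$. Finally $(1-\mu_0)W=V-g$, so $\|W\|\lesssim\|g\|$. This completes the proof of Theorem B. ∎

**Remark.** As noted in [AKL], the condition $a\cdot\nabla S\varphi(z)\neq0$ is generic. Suppose that $a\ne0$, that $\varphi\neq0$ is an eigenfunction for $\lambda$, and that $\mathbb R^d\setminus\overline\Omega$ is connected. Since $\varphi=-\mu_0^{-1}\nu\cdot e$ has mean zero, $S\varphi$ decays at infinity. If $a\cdot\nabla S\varphi$ vanished throughout the exterior, $S\varphi$ would vanish on every line parallel to $a$ that misses $\overline\Omega$. By analyticity it would vanish in the whole exterior, and (F4) would give $(\lambda+\frac12)\varphi=0$, which is impossible. So the exceptional $z$ form the zero set of a nonzero analytic function, which has measure zero.

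## 4. The exclusion of $\epsilon_c=-1$ in Theorem A(i) is necessary

This section is not part of the proof above. In the static planar problem, blow-up at $\epsilon_c=-1$ is known for ellipses [AK]. The following example works at finite frequency and in both dimensions. It uses reflection and unique continuation, a standard device for sign-changing coefficients; see for instance [N]. Write $x^*$ for the reflection of $x$ in $\{x_d=0\}$.

**Proposition C.** *Let $\Omega\subset\{0<x_d<1\}$ be a smooth bounded convex domain whose boundary contains a nonempty open piece of each of the hyperplanes $\{x_d=0\}$ and $\{x_d=1\}$. Let $\epsilon_c=-1$, $a\ne0$ and $z^*\in\Omega$. Then $\lambda=0$ is not an eigenvalue of $K^*$, but $\|\nabla u\|_{L^2(\Omega)}\to\infty$ as $\delta\to0$ with $\eta\le c\delta$.*

*Proof.* Suppose that $v$ is locally $H^1$ away from $z$, is harmonic off $\partial\Omega\cup\{z\}$, and satisfies $\partial_\nu v|_+=-\partial_\nu v|_-$. Then $w(x)=v(x)-v(x^*)$ is harmonic in $\Omega\setminus\{z^*\}$ and has zero Cauchy data on the lower flat piece. Its extension by zero across that piece is harmonic, so analyticity gives

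$$
v(x)=v(x^*)\qquad\text{for }x\in\Omega\setminus\{z^*\}. \tag{9}
$$

*Zero is not an eigenvalue.* Let $K^*\varphi=0$ and $v=S\varphi$. Then $\partial_\nu v|_\pm=\pm\varphi/2$, so (9) holds. Also $\varphi=-2\partial_\nu v|_-$ has mean zero, so $v=O(r^{1-d})$ and $\nabla v=O(r^{-d})$ at infinity.

Now regard $w(x)=v(x)-v(x^*)$ as a function in $H^1_{\rm loc}(\mathbb R^d)$. Its Laplacian is $\varphi\,d\sigma$ minus the mirror image of $\varphi\,d\sigma$. By (9), $w$ has zero trace on $\partial\Omega$ and on its mirror image. Testing $\Delta w$ against $\overline w$ therefore gives $\int_{\mathbb R^d}|\nabla w|^2=0$, so $w=0$.

Thus $v$ is even about $\{x_d=0\}$. By the same argument it is even about $\{x_d=1\}$, and so it is periodic in $x_d$. Since it decays, $v=0$, and hence $\varphi=0$.

*The field blows up.* Otherwise $E$ has a weak limit $E_0\in H$ along a sequence with $\delta\to0$ and $\eta\to0$. By (3) and (4), $E_0=f_0+2TE_0$. As in Step 1, the function

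$$
v=a\cdot\nabla G_0(\cdot-z)+2\operatorname{div}G_0*E_0
$$

solves $\operatorname{div}\big((1-2\chi_\Omega)\nabla v\big)=a\cdot\nabla\delta_z$, so it satisfies (9). But $v$ is harmonic near $z^*$ and unbounded near $z$, a contradiction. ∎

## References

[AM] H. Ammari and P. Millien, *Shape and size dependence of dipolar plasmonic resonance of nanoparticles*, J. Math. Pures Appl. 129 (2019); arXiv:1804.11092.

[AMRZ] H. Ammari, P. Millien, M. Ruiz and H. Zhang, *Mathematical analysis of plasmonic nanoparticles: the scalar case*, Arch. Ration. Mech. Anal. 224 (2017); arXiv:1506.00866.

[AK] K. Ando and H. Kang, *Analysis of plasmon resonance on smooth domains using spectral properties of the Neumann–Poincaré operator*, J. Math. Anal. Appl. 435 (2016), 162–178.

[AKL] K. Ando, H. Kang and H. Liu, *Plasmon resonance with finite frequencies: a validation of the quasi-static approximation for diametrically small inclusions*, SIAM J. Appl. Math. 76 (2016), 731–749. Statements and numbering refer to arXiv:1506.03566.

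[C] M. Costabel, *On the spectrum of volume integral operators in acoustic scattering*, arXiv:1412.8685.

[FP] M. J. Friedman and J. E. Pasciak, *Spectral properties for the magnetization integral operator*, Math. Comp. 43 (1984), 447–453.

[GR] V. Girault and P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986.

[McL] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[MS] A. Mukherjee and M. Sini, *Heat generation using Lorentzian nanoparticles: estimation via time-domain techniques*, arXiv:2206.04135.

[N] H.-M. Nguyen, *Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients*, J. Math. Pures Appl. 106 (2016); arXiv:1507.01730.
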